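\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\tl}{\mathtt{1}}
\newcommand{\tO}{\mathtt{0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\newtheorem{customproposition}{Proposition}
\newenvironment{customprop}[1]
  {\renewcommand\thecustomproposition{#1}\customproposition}
  {\endcustomproposition}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title{A short proof of the local limit theorem for\\ binary block-counting functions under addition}
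\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N^w(n)$ count the occurrences of a word $w$, of length at least $2$, in the binary expansion of $n$. Sobolewski proved that if the expansion of $t$ has $N$ maximal blocks of $\tl$s, then the density of the integers $n$ with $N^w(n+t)-N^w(n)=k$ is given by a Gaussian in $k$, up to an error $O(N^{-1}(\log N)^2)$.

We give a short, self-contained proof, which also reduces the error to $O(N^{-1})$. It treats all words at once and involves no computation of variances.
\end{abstract}

\section{Introduction and main result} \label{sec:intro}

When two integers are added in base $2$, a carry may travel arbitrarily far, and this makes the effect of addition on digit statistics hard to describe. The best known example concerns the binary sum of digits $\mathsf{s}$. Cusick asked whether, for each $t\in\N=\{0,1,\ldots\}$, the integers $n$ with $\mathsf{s}(n+t)\geq\mathsf{s}(n)$ have natural density greater than $1/2$. Drmota, Kauers and Spiegelhofer \cite{DKS} confirmed this for almost all $t$. Spiegelhofer and Wallner \cite{SW} did so whenever the number $N$ of maximal blocks of $\tl$s in the expansion of $t$ is large enough. A proof for all $t$ is given in a recent preprint of Cheng \cite{Cheng}.

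A related problem is to find the shape of the whole distribution for large $N$. For $\mathsf{s}(n+t)-\mathsf{s}(n)$, a local Gaussian approximation with error $O(N^{-1}(\log N)^4)$ appears in \cite{SW}. Hosten, Janvresse and de la Rue \cite{HJR} proved a central limit theorem in every base, and Xu \cite{Xu} proved a joint local limit theorem for two successive additions of $t$. Sobolewski and Spiegelhofer \cite{SS} replaced $\mathsf{s}$ by the number of occurrences of $\tl\tl$, obtaining the error $O(N^{-1}(\log N)^2)$. Sobolewski \cite[Theorem 1.1]{Sob} then reached the same error for every word of length at least $2$. Our aim is a simpler proof of this last theorem.

Let $w$ be a binary word of length $\ell\geq2$. As in \cite{Sob}, let $N^w(n)$ be the number of possibly overlapping occurrences of $w$ in the binary expansion of $n$, padded on the left with $\ell-1$ zeros. For $t\in\N$ and $k\in\Z$ put
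$$ \delta^w_t(k)=\dens\{n\in\N: N^w(n+t)-N^w(n)=k\}, \qquad v^w_t=\sum_{k\in\Z}k^2\delta^w_t(k). $$
We will see that these densities exist and form a probability distribution with mean $0$ and finite variance $v^w_t$. We prove Sobolewski's theorem in the following sharper form.

\begin{theorem} \label{thm:main}
Let $w$ be a binary word of length $\ell\geq2$, and suppose that the binary expansion of $t$ has $N\geq\ell$ maximal blocks of $\tl$s. Then for all $k\in\Z$,
$$ \left|\delta^w_t(k)-\frac{1}{\sqrt{2\pi v^w_t}}\exp\left(-\frac{k^2}{2v^w_t}\right)\right|\leq\frac{4^{\ell+17}\ell^5}{N}. $$
\end{theorem}

\begin{remark}
The proof also gives $N/(2^{\ell+6}\ell)\leq v^w_t\leq2^{16}\ell^2N$, so the main term has order $N^{-1/2}$ when $k=O(\sqrt N)$. None of the constants is optimized.
\end{remark}

The argument in \cite{Sob} tracks the first and second moments of $2^{\ell-1}$ conditional distributions, bounds the variance from below by a case analysis which is partly numerical, and compares each conditional distribution with its own Gaussian. We avoid all three steps. Instead we prove three properties of the moment generating function of $\delta^w_t$.
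\begin{enumerate}
\item[(A)] It is bounded by $e^{3N}$ in a disc around $0$ whose radius does not depend on $t$.
\item[(B)] It has no zeros in such a disc.
\item[(C)] It obeys a Gaussian upper bound on the segment from $-i\pi$ to $i\pi$.
\end{enumerate}
Properties (A) and (B) force every cumulant to be $O(N)$, which gives the Gaussian approximation near $0$. The lower bound on the variance is read off from (C).

Several of the ideas have earlier sources. The model with random digits is that of \cite{HJR}. The passage from a zero-free region to a normal law is well known; see Bryc \cite{Bryc} and, for local theorems, \cite{LPRS,JPSS}. The proof of (B) is an elementary instance of the complex perturbation method for mixing Markov chains, for which see \cite{Rugh,DH}. In (A) we count changed digits run by run, as \cite[Lemma 3.1]{Xu} does for their expected number. Property (C) is, up to constants, \cite[Proposition C]{Sob}, and we keep from there the use of two pairs of terms with phase differences $k\theta$ and $(k+1)\theta$. We produce the pairs by an exchange $\tO\tl\leftrightarrow\tl\tO$ which preserves the outgoing carry. Xu \cite[Section 4]{Xu} uses this exchange, with the same averaging over disjoint groups of digits, for the sum of digits. No result of these papers is assumed below.

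Section \ref{sec:notation} fixes the notation. In Section \ref{sec:idea} we state (A)--(C) precisely and deduce the theorem. Section \ref{sec:basic} identifies the densities with probabilities and sets up a recurrence. Sections \ref{sec:moments}, \ref{sec:zeros} and \ref{sec:upper} prove (A), (B) and (C).

\section{Notation and terminology} \label{sec:notation}

From now on $w$ and $t$ are as in Theorem \ref{thm:main}, and we drop the superscript $w$. Words are written with the most significant digit on the left, and $\ind{P}$ is $1$ or $0$ according as $P$ is true or false.

Write $t=\sum_{j\geq0}t_j2^j$ in base $2$. Given binary \emph{input digits} $x_0,x_1,\ldots$, the addition of $t$ produces \emph{output digits} $y_j\in\{0,1\}$ and \emph{carries} $c_j\in\{0,1\}$ according to the rule
\begin{equation} \label{eq:addition}
x_j+t_j+c_j=y_j+2c_{j+1},
\end{equation}
starting from $c_0=0$. Two immediate consequences will be used repeatedly:
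\begin{equation} \label{eq:reset}
x_j=t_j\ \Longrightarrow\ c_{j+1}=t_j, \qquad\qquad c_j=t_j\ \Longrightarrow\ c_{j+1}=t_j\ \text{ and }\ y_j=x_j.
\end{equation}
Put
$$ X_j=\ind{y_{j+\ell-1}\cdots y_j=w}-\ind{x_{j+\ell-1}\cdots x_j=w}, \qquad D_m=\sum_{j=0}^{m-1}X_j, \qquad D=\sum_{j\geq0}X_j, $$
where $D$ is defined when only finitely many $X_j$ are nonzero. The symbols $\PP$ and $\E$ refer to independent, uniformly distributed input digits. Finally, let
$$ \Phi(z)=\sum_{k\in\Z}\delta_t(k)e^{kz}, \qquad \Phi_m(z)=\E\,e^{zD_m}. $$

\section{Idea of the proof} \label{sec:idea}

Set
$$ r=\frac{1}{64\ell}, \qquad L=\frac{1}{2^{\ell+7}\ell}. $$
The three ingredients are as follows.

\begin{customprop}{A} \label{prop:A}
In the disc $|z|<r$ the function $\Phi$ is holomorphic, is the uniform limit of the functions $\Phi_m$, and satisfies $|\Phi(z)|\leq e^{3N}$. Its Taylor series begins with $1+v_tz^2/2$.
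\end{customprop}

\begin{customprop}{B} \label{prop:B}
The function $\Phi$ has no zeros in the disc $|z|<r$.
\end{customprop}

\begin{customprop}{C} \label{prop:C}
For $\theta\in[-\pi,\pi]$ we have $|\Phi(i\theta)|\leq\exp(-LN\theta^2)$.
\end{customprop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:A} and \ref{prop:B}, for $|z|<r$ we can write $\Phi(z)=e^{f(z)}$ with
$$ f(z)=\sum_{n\geq2}a_nz^n, \qquad a_2=\frac{v_t}{2}, \qquad \re f(z)\leq3N. $$
We bound the coefficients by Carath\'eodory's classical argument. For $0<\rho<r$ and $n\geq2$,
$$ a_n\rho^n=-\frac1\pi\int_0^{2\pi}\bigl(3N-\re f(\rho e^{i\phi})\bigr)e^{-in\phi}\,d\phi. $$
The expression in parentheses is nonnegative, and its mean value is $3N$ because $f(0)=0$. Letting $\rho\to r$ gives $|a_n|\leq6N/r^n$. Hence $v_t\leq12N/r^2$, and
\begin{equation} \label{eq:cubic}
\left|f(i\theta)+\frac{v_t}{2}\theta^2\right|\leq\frac{12N}{r^3}|\theta|^3 \qquad\text{for real } |\theta|\leq\frac r2.
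\end{equation}
In this range Proposition \ref{prop:C} says that $\re f(i\theta)\leq-LN\theta^2$. Dividing by $\theta^2$ and letting $\theta\to0$, we obtain
$$ v_t\geq2LN. $$

Let $\gamma(\theta)=\Phi(i\theta)$ for $|\theta|\leq\pi$, and $\gamma(\theta)=0$ for other real $\theta$. We claim that
\begin{equation} \label{eq:global}
\bigl|\gamma(\theta)-e^{-v_t\theta^2/2}\bigr|\leq\frac{16N}{r^3}|\theta|^3e^{-LN\theta^2} \qquad\text{for all }\theta\in\R.
\end{equation}
Both terms on the left have modulus at most $e^{-LN\theta^2}$, which settles the case $|\theta|>r/2$. For $|\theta|\leq r/2$, combine the same bound with \eqref{eq:cubic} and the inequality $|e^a-e^b|\leq|a-b|\max\{|e^a|,|e^b|\}$, valid for all $a,b\in\C$.

Fourier inversion gives
$$ \delta_t(k)-\frac{1}{\sqrt{2\pi v_t}}\exp\left(-\frac{k^2}{2v_t}\right)=\frac{1}{2\pi}\int_\R\bigl(\gamma(\theta)-e^{-v_t\theta^2/2}\bigr)e^{-ik\theta}\,d\theta. $$
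By \eqref{eq:global}, the modulus of the right-hand side is at most
$$ \frac{8N}{\pi r^3}\int_\R|\theta|^3e^{-LN\theta^2}\,d\theta=\frac{8}{\pi r^3L^2N}\leq\frac{4^{\ell+17}\ell^5}{N}, $$
as required.
\end{proof}

\section{Basic properties and recurrences} \label{sec:basic}

\subsection{Existence of the densities}

\begin{lemma} \label{lem:density}
The sum $D$ is almost surely defined. For every $k\in\Z$ the density $\delta_t(k)$ exists and equals $\PP(D=k)$.
\end{lemma}
\begin{proof}
Choose $h$ with $t<2^h$, and let $m>h$. If one of $x_h,\ldots,x_{m-1}$ is $0$, then \eqref{eq:reset} gives $y_j=x_j$ for all $j\geq m$, so $D$ is defined and equals $D_m$. This condition fails with probability $2^{h-m}$, which tends to $0$.

Now take as input the digits of an integer $n$, so that the output consists of the digits of $n+t$. Outside a set of density $0$, the expansions of $n$ and $n+t$ have the same length $s$. In that case $N^w(n+t)-N^w(n)=D_s=D$. Thus $N^w(n+t)-N^w(n)=D_m$ outside a set of density $2^{h-m}$. Since $D_m$ depends only on $n\bmod2^{m+\ell-1}$, the integers with $D_m=k$ have density $\PP(D_m=k)$. Consequently, the upper and lower densities of the set defining $\delta_t(k)$ both lie within $2\cdot2^{h-m}$ of $\PP(D=k)$. Let $m\to\infty$.
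\end{proof}

\subsection{A recurrence relation}

Call $(c_j;\,x_{j+\ell-2}\cdots x_j)$ the \emph{state} at position $j$. We may run the rule \eqref{eq:addition} from position $j$, starting in any of the $2^\ell$ states $\sigma$. The next $s$ input digits, written as a word
$$ u=x_{j+\ell+s-2}\cdots x_{j+\ell-1}, $$
then determine the sum $X_j+\cdots+X_{j+s-1}$ and the state at position $j+s$. Denote these by $Y_j(\sigma,u)$ and $T_j(\sigma,u)$, respectively.

Fix $m\in\N$ and $z\in\C$. For $0\leq j\leq m$, let $F_j(\sigma)$ be the average of $e^{zY_j(\sigma,u)}$ over all words $u$ of length $m-j$. Then $F_m=1$, and $\Phi_m(z)$ is the average of $F_0(\sigma)$ over the states with carry $0$. Separating the first $s$ digits to be read, we get
\begin{equation} \label{eq:rec}
F_j(\sigma)=\frac{1}{2^s}\sum_{u\in\{\tO,\tl\}^s}e^{zY_j(\sigma,u)}F_{j+s}\bigl(T_j(\sigma,u)\bigr) \qquad (j+s\leq m).
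\end{equation}
We will use this relation with $s=\ell$ for Proposition \ref{prop:B}, and with $s=1$ and $s=\ell+2$ for Proposition \ref{prop:C}.

\section{Exponential moments} \label{sec:moments}

The first ingredient holds because the addition changes few digits within each run of $t$, however long the run is.

\begin{proof}[Proof of Proposition \ref{prop:A}]
Let $H$ be the number of positions $j$ with $y_j\neq x_j$. Each such position accounts for at most $\ell$ nonzero terms of $D$, so $\sum_j|X_j|\leq\ell H$.

Split $\N$ into the maximal intervals $I$ on which $t_j$ is constant. There are at most $2N+1$ of them, the last being infinite. Let $G_I$ count the positions of $I$ up to and including the least $j\in I$ with $x_j=t_j$, and put $G_I=|I|$ if there is no such $j$. By \eqref{eq:reset}, no later digit in $I$ is changed, so $H\leq\sum_IG_I$. The variables $G_I$ depend on disjoint sets of input digits and are therefore independent. Each is distributed as $\min\{G,|I|\}$, where $\PP(G=s)=2^{-s}$ for $s\geq1$. Since $\E(4/3)^G=2$, we obtain
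$$ \E(4/3)^H\leq2^{2N+1}\leq e^{3N}. $$

For $|z|<r$, both $e^{|zD|}$ and $e^{|zD_m|}$ are at most $(4/3)^H$. By Lemma \ref{lem:density}, it follows that $\Phi(z)=\E\,e^{zD}=\sum_n\E(D^n)z^n/n!$ in this disc, and that $|\Phi(z)|\leq e^{3N}$. Moreover,
$$ |\Phi(z)-\Phi_m(z)|\leq2\,\E\bigl((4/3)^H\ind{D\neq D_m}\bigr), $$
and the right-hand side tends to $0$ by dominated convergence.

Finally, adding $t$ permutes the residues modulo $2^{j+\ell}$. Hence $y_{j+\ell-1}\cdots y_j$ is uniformly distributed and $\E X_j=0$. Thus $\E D=0$, while $\E D^2=v_t$ by definition.
\end{proof}

\section{A zero-free disc} \label{sec:zeros}

For a function $F$ on the states, put $\osc F=\max_{\sigma,\sigma'}|F(\sigma)-F(\sigma')|$. We show that the values of $F_j$ stay too close to each other for an average of them to vanish.

\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $|z|<r$ and let $m$ be a multiple of $\ell$. We prove by downward induction that
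\begin{equation} \label{eq:flat}
\osc F_j<\frac14\min_\sigma|F_j(\sigma)| \qquad\text{for } j=m,\,m-\ell,\,\ldots,\,0.
\end{equation}
This is clear for $F_m=1$. Assume it for $F_{j+\ell}$, let $a$ be a value of $F_{j+\ell}$ of least modulus, and put $\mu=|a|>0$. All values of $F_{j+\ell}$, and hence all their averages, lie within $\mu/4$ of $a$.

Take $s=\ell$ in \eqref{eq:rec}, and let $\widetilde F(\sigma)$ be the right-hand side with every exponential factor replaced by $1$. Then $|\widetilde F(\sigma)|\geq3\mu/4$. Half of the words $u$ have $x_{j+\ell-1}=t_{j+\ell-1}$. For these, \eqref{eq:reset} gives
$$ T_j(\sigma,u)=(t_{j+\ell-1};\,x_{j+2\ell-2}\cdots x_{j+\ell}), $$
which does not depend on $\sigma$. Therefore $\osc\widetilde F\leq\frac12\osc F_{j+\ell}\leq\mu/8$.

Since $|Y_j(\sigma,u)|\leq\ell$, each exponential factor differs from $1$ by at most $e^{1/64}-1<1/50$. Thus $|F_j(\sigma)-\widetilde F(\sigma)|\leq\frac1{50}\cdot\frac{5\mu}4=\frac{\mu}{40}$, and so
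$$ \osc F_j\leq\frac\mu8+\frac{2\mu}{40}=\frac{7\mu}{40}, \qquad \min_\sigma|F_j(\sigma)|\geq\frac{3\mu}4-\frac\mu{40}=\frac{29\mu}{40}. $$
This proves \eqref{eq:flat}.

As $\Phi_m(z)$ is an average of values of $F_0$, it is nonzero by \eqref{eq:flat}. Hurwitz's theorem states that a uniform limit of zero-free holomorphic functions on an open disc is either zero-free or identically zero. By Proposition \ref{prop:A} it applies to $\Phi$, and $\Phi(0)=1$.
\end{proof}

\section{Upper bound on the characteristic function} \label{sec:upper}

In this section $z=i\theta$ with $\theta\in[-\pi,\pi]$. We need the following variant of \cite[Lemma 8.1]{Sob}.

\begin{lemma} \label{lem:trig}
For every $k\in\Z$ we have $|1+e^{ik\theta}|+|1+e^{i(k+1)\theta}|\leq4-\theta^2/16$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left-hand side is at most
$$ 8+4\cos k\theta+4\cos(k+1)\theta=8+8\cos\frac{(2k+1)\theta}{2}\cos\frac\theta2\leq8+8\cos\frac\theta2=16\cos^2\frac\theta4. $$
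Now use $\cos x\leq1-x^2/4$ for $|x|\leq1$.
\end{proof}

Put $M_j=\max_\sigma|F_j(\sigma)|$. Then $M_m=1$, and \eqref{eq:rec} with $s=1$ gives $M_j\leq M_{j+1}$. The next lemma improves on this at an occurrence of $\tO\tl$ in $t$.

\begin{lemma} \label{lem:gain}
If $t_pt_{p-1}=\tO\tl$ and $\ell\leq p\leq m-2$, then
$$ M_{p-\ell}\leq\left(1-\frac{\theta^2}{2^{\ell+6}}\right)M_{p+2}. $$
\end{lemma}
\begin{proof}
Fix a state $\sigma$ and apply \eqref{eq:rec} with $j=p-\ell$ and $s=\ell+2$. The sum runs over the words $u=x_{p+\ell}\cdots x_{p-1}$, and we abbreviate
$$ Y(u)=Y_{p-\ell}(\sigma,u)=X_{p-\ell}+\cdots+X_{p+1}. $$
Let $w'$ be the possibly empty word obtained from $w$ by deleting its first and last letters. Consider the four words
$$ u_\varepsilon=\varepsilon\,w'\,\tO\tl\tl, \qquad u^*_\varepsilon=\varepsilon\,w'\,\tl\tO\tl \qquad (\varepsilon\in\{\tO,\tl\}). $$
In each of them $x_{p-1}=t_{p-1}=1$, so $c_p=1$. Since $t_p=0$, the addition continues as follows:
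$$ \begin{array}{c|ccccc}
 & x_{p+1} & x_p & y_p & c_{p+1} & x_{p+1}+c_{p+1} \\ \hline
u_\varepsilon & 0 & 1 & 0 & 1 & 1 \\
u^*_\varepsilon & 1 & 0 & 1 & 0 & 1
\end{array} $$
By the last column, $u_\varepsilon$ and $u^*_\varepsilon$ lead to the same state at position $p+2$ and to the same output word $y_{p+\ell}\cdots y_{p+1}$.

Let $k_\varepsilon=Y(u^*_\varepsilon)-Y(u_\varepsilon)$. The terms $X_{p-\ell},\ldots,X_p$ do not depend on the digit $x_{p+\ell}=\varepsilon$, so they contribute equally to $k_\tO$ and $k_\tl$. In the remaining term $X_{p+1}$ the output word cancels, and its contribution to $k_\varepsilon$ is
$$ \ind{\varepsilon w'\tO=w}-\ind{\varepsilon w'\tl=w}. $$
This is $\pm1$ if $\varepsilon$ is the first letter of $w$, and $0$ otherwise. Hence $k_\tO$ and $k_\tl$ differ by exactly $1$.

By Lemma \ref{lem:trig}, the sum of our four terms in \eqref{eq:rec} has modulus at most
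$$ \bigl(|1+e^{ik_\tO\theta}|+|1+e^{ik_\tl\theta}|\bigr)M_{p+2}\leq\left(4-\frac{\theta^2}{16}\right)M_{p+2}. $$
Each of the other $2^{\ell+2}-4$ terms has modulus at most $M_{p+2}$. Adding these bounds and dividing by $2^{\ell+2}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C}]
There are exactly $N$ positions $p_1<\cdots<p_N$ with $t_pt_{p-1}=\tO\tl$, one just above each maximal block of $\tl$s. They satisfy $p_1\geq1$ and $p_{q+1}\geq p_q+2$. Let $m\geq p_N+2$, and select $p_\ell,p_{2\ell},\ldots$\,. The selected positions are at least $\ell$, and any two of them differ by at least $2\ell\geq\ell+2$. The corresponding intervals $[p-\ell,p+2]$ therefore meet at most in their endpoints. Their number is $\lfloor N/\ell\rfloor\geq N/(2\ell)$, because $N\geq\ell$.

Applying Lemma \ref{lem:gain} on each of these intervals, and $M_j\leq M_{j+1}$ elsewhere, we get
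$$ |\Phi_m(i\theta)|\leq M_0\leq\left(1-\frac{\theta^2}{2^{\ell+6}}\right)^{N/(2\ell)}\leq\exp(-LN\theta^2). $$
As $m\to\infty$, Lemma \ref{lem:density} and bounded convergence give $\Phi_m(i\theta)\to\Phi(i\theta)$. This proves Proposition \ref{prop:C}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
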